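\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\A}{\mathcal{A}}

\title{Approximation Schemes for Cascade Ranking, with an Application to Matching under Random Patience}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In sponsored search and online retail, a user reads a ranked list from the top and may stop at any point. The \emph{cascade model with slot-dependent multipliers} of Kempe and Mahdian (WINE 2008) lets the chance of stopping depend both on the items already seen and on the position reached. They gave a $1/4$-approximation and a quasi-polynomial-time approximation scheme for finding the best list. To our knowledge, no polynomial-time scheme was known, even for the special case of product ranking with a random attention span, where the best ratio was $1/2$.

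We give a deterministic efficient polynomial-time approximation scheme (EPTAS) for this problem. It also applies when an action, such as a price, is chosen for each item, and in that setting we show that no fully polynomial scheme exists unless $\mathrm{P}=\mathrm{NP}$. When gains and continuation probabilities depend arbitrarily on the position, we obtain a PTAS.

Used as the separation oracle of a configuration LP, the scheme yields new guarantees for bipartite query-commit matching with random, hidden patience on one side. The ratio is $1-1/e-\eps$ offline or in random order, and $1/2-\eps$ in adversarial order, where $1/2$ is optimal.
\end{abstract}

\section{Introduction}

An item placed high in a ranked list affects everything below it. A user who buys it, or is put off by it, never sees the rest. Attention also fades with depth, whatever is displayed. A platform must therefore weigh the gain from each item against the users it removes and the position it occupies.

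The \emph{cascade model} of \cite{AFMP08,KM08} describes the first effect. Item $i$ has a gain $g_i\ge0$ and a continuation probability $c_i\in[0,1]$. To describe the second, Kempe and Mahdian \cite{KM08} added multipliers $\lambda_1\ge\dots\ge\lambda_m\ge0$. A list $(i_1,i_2,\dots)$ of at most $m$ distinct items is then worth
\begin{equation}\label{eq:km}
\sum_k \lambda_k\, g_{i_k}\prod_{j<k}c_{i_j}.
\end{equation}
With equal multipliers, a dynamic program finds the best list. For general multipliers, \cite{KM08} gave a $1/4$-approximation and a quasi-polynomial-time approximation scheme, and left the complexity of the problem open.

A well-studied special case is \emph{product ranking with a random attention span}. Here $c_i$ is the probability that product $i$ is not bought, and $\lambda_k$ is the probability that the customer is willing to look at $k$ products. Chen, Li and Yang \cite{CLY21} gave a $1/e$-approximation for spans with increasing failure rate. Brubach, Grammel, Ma and Srinivasan \cite{BGMS25} gave a $1/2$-approximation for every distribution. As far as we know, these ratios of $1/4$ and $1/2$ are the best previously obtained in polynomial time.

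Our starting point is the work of Derakhshan, Ghasemi and MacRury \cite{DGM26} on query-commit matching with known patience. They reduce the matching problem to a star graph through a configuration LP. They then solve the star by grouping positions according to the value still to come, following Segev and Singla \cite{SS21}. Their star problem is the case of \eqref{eq:km} with $\lambda_k\in\{0,1\}$, extended by a choice of action for each item. They do not consider general multipliers or random patience.

In this work, we carry this approach over to the \emph{cascade ranking problem}, in which the gain and the continuation probability may depend on the item, its action and its position. We call an instance \emph{discounted} if the position enters only through multipliers, as in \eqref{eq:km}. Let $N$ denote the input length.

\begin{theorem}[Main Theorem]\label{thm:main}
For every $\eps\in(0,1/2]$, a deterministic algorithm finds a solution to the cascade ranking problem of value at least $(1-\eps)\OPT$. Its running time is
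\begin{enumerate}
\item $2^{O(\eps^{-5}\log(1/\eps))}\cdot\poly(N)$ on discounted instances, and
\item $N^{O(\eps^{-5}\log(1/\eps))}$ on all instances.
\end{enumerate}
\end{theorem}

The first part gives an EPTAS for the problems of \cite{KM08,CLY21,BGMS25} described above. With actions, the dependence on $1/\eps$ cannot be made polynomial.

\begin{theorem}[Proof in Appendix~\ref{app:hard}]\label{thm:hard}
Unless $\mathrm{P}=\mathrm{NP}$, discounted instances with actions admit no fully polynomial-time approximation scheme, even when all multipliers equal $1$.
\end{theorem}

We do not determine whether the single-action problem \eqref{eq:km} is NP-hard.

Our last result concerns bipartite query-commit matching in which each vertex on one side has a random patience that is not revealed in advance. The guarantees of \cite{BGMS25} for this setting scale with the ratio for a single customer, so they lose a factor of $2$. We remove this loss.

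\begin{theorem}\label{thm:matching}
For action-reward matching with random patience on one side, an online policy computable in time $2^{O(\eps^{-5}\log(1/\eps))}\poly(N)$ earns at least $(1-1/e-\eps)\OPT(G)$ in expectation when that side arrives in uniformly random order. Another earns at least $(1/2-\eps)\OPT(G)$ for every fixed arrival order. The constant $1/2$ cannot be improved.
\end{theorem}

Here $\OPT(G)$ is the value of the best adaptive offline policy. An offline algorithm can draw its own random order, so the first bound is also an offline approximation ratio.

\subsection{Technical Overview}

The proof of Theorem~\ref{thm:main} has two steps: we find a linear program that describes a near-optimal list, and we round it. Theorem~\ref{thm:matching} adds a third.

\paragraph{Our Profile LP (Section~\ref{sec:lp}).}
Suppose the positions after $k$ are worth $R$. Then an item with parameters $(g,c)$ in position $k$ adds $g-(1-c)R$. Rounding $R$ to one of a few \emph{levels} makes this contribution a fixed number, called a \emph{load}. It then suffices to give each level enough load. This is the idea we take from \cite{DGM26,SS21}.

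In those works, positions within a level are interchangeable, so the task is to assign items to constantly many groups. With multipliers, the load depends on the exact position, and it matters where each level begins. We therefore guess the level boundaries and obtain a bipartite matching LP with one extra constraint per level. Exact guesses give a PTAS. On discounted instances, moving an item forward never lowers its load. This lets us round the distances between the guessed positions geometrically, which gives an EPTAS.

\paragraph{Rounding our LP (Section~\ref{sec:round}).}
A fractional solution has the same loads as an average of a few matchings. We merge these by cutting their alternating paths and cycles into short pieces, a standard device for budgeted matchings \cite{CVZ11,GRSZ14}. One position may carry most of the objective, so we mark all such positions and cut only at the others.

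\paragraph{From Stars to Graphs (Section~\ref{sec:matching}).}
As in \cite{DGM26}, the star algorithm is an approximate separation oracle for the dual of a configuration LP. The rounding in \cite{DGM26} replaces unavailable queries by simulated ones, but a simulated query does not use up a hidden patience. We instead delete unavailable entries and post prices, as in \cite{FGL15,EHKS18}.

\subsection{Further Related Work}

Farina and Gatti \cite{FG17} study algorithms and truthful mechanisms for \eqref{eq:km}. The star problem with known patience and one action is solvable exactly \cite{PGR19,BGMS25}. With actions, it contains optimal ordering in optimal stopping, which is NP-hard \cite{ASZ20}. Fu, Li and Xu \cite{FLX18} gave a PTAS for a broad class of stochastic dynamic programs, and \cite{SS21} gave EPTASs for several of them. Configuration LPs over lists appear in \cite{BM25,BGMS25}. In prior-free online matching with patience, Niazadeh and Udwani \cite{NU26} show that a greedy rule with an $\eta$-approximate ranking oracle has ratio $\eta/(1+\eta)$.

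\subsection{Preliminaries}

Write $[m]=\{1,\dots,m\}$ and $x^+=\max\{x,0\}$. An instance has $n$ items, positions $[m]$ and a finite action set $\A$. For each item $i$, position $k$ and action $\alpha$, it gives a rational gain $g_{ik}(\alpha)\ge0$ and a rational continuation probability $c_{ik}(\alpha)\in[0,1]$. It is \emph{discounted} if
\[
g_{ik}(\alpha)=\lambda_k g_i(\alpha),\qquad c_{ik}(\alpha)=c_i(\alpha),\qquad \lambda_1\ge\dots\ge\lambda_m\ge0 .
\]

A \emph{schedule} fills each position with an item and an action, or leaves it blank, and uses no item twice. Let $(g_k,c_k)$ be the parameters in position $k$, with $(0,1)$ for a blank. The value of the schedule is $\sum_k g_k\prod_{j<k}c_j$, and $\OPT$ is the largest value. We add $m$ dummy items with parameters $(0,1)$, so that blanks can be treated as items. On a discounted instance, moving all blanks to the end does not lower the value, so schedules are equivalent to lists.

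The \emph{future values} of a schedule are
\begin{equation}\label{eq:future}
R_{m+1}=0,\qquad R_k=\max\{R_{k+1},\ g_k+c_kR_{k+1}\}.
\end{equation}
Blanking every position where the first term attains the maximum produces a schedule of value $R_1$. This is at least the original value. The \emph{increment} at $k$ is
\[
\iota_k=R_k-R_{k+1}=\bigl(g_k-(1-c_k)R_{k+1}\bigr)^+ .
\]

\section{Our Profile LP}\label{sec:lp}

In Sections~\ref{sec:lp} and~\ref{sec:round} we assume $1/2<\OPT\le1$. Section~\ref{sec:final} removes this assumption. Fix an integer $d\ge2$, and set
\[
\delta=d^{-5},\qquad \Lambda=\{0,\,d^{-6},\,2d^{-6},\dots,1\},\qquad
\Gamma=\{0\}\cup\{\lceil(1+1/d)^s\rceil: s=0,1,2,\dots\}.
\]

\begin{definition}
A \emph{profile} consists of
\begin{itemize}
\item \emph{marked} positions $1=k_1<\dots<k_r\le m$, where $r\le2d^5$;
\item integer \emph{levels} $d-1\ge b_1\ge\dots\ge b_r=0$;
\item \emph{thresholds} $t_1,\dots,t_r\in\Lambda$;
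\item \emph{targets} $T_0,\dots,T_{d-1}\in\Lambda$ with $\sum_bT_b\le1$.
\end{itemize}
It is \emph{compact} if $k_{j+1}-k_j-1\in\Gamma$ for all $j<r$.
\end{definition}

Each position $k$ takes the level $b(k)$ of the last marked position at or before it. The \emph{load} of item $i$ in position $k$ is
\[
h(i,k)=\max_{\alpha\in\A}\Bigl(g_{ik}(\alpha)-(1-c_{ik}(\alpha))\,\frac{b(k)}{d}\Bigr)^+ .
\]
A pair $(i,k)$ is \emph{allowed} unless $k=k_j$ and $h(i,k)<t_j$ for some $j$. Our LP is the following system, with one variable $y_{ik}\ge0$ for each allowed pair:
\begin{equation}\label{LP:P}\tag{LP-P}
\begin{aligned}
\textstyle\sum_k y_{ik}&\le1 &&\text{for each item } i,\\
\textstyle\sum_i y_{ik}&\le1 &&\text{for each unmarked } k,\\
\textstyle\sum_i y_{ik}&=1 &&\text{for each marked } k,\\
\sum_{k\text{ unmarked},\ b(k)=b}\ \sum_i \min\{h(i,k),\delta\}\,y_{ik}&=T_b &&\text{for } b=0,\dots,d-1.
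\end{aligned}
\end{equation}

For a level $\beta\in\{b_1,\dots,b_r\}$, let $j(\beta)$ be the first index with $b_j=\beta$. Define
\begin{equation}\label{eq:promise}
W_\beta=\frac{\beta}{d}+\sum_{j\le j(\beta)}t_j+\sum_{b>\beta}T_b,
\qquad W=\min_\beta W_\beta .
\end{equation}
We call $W$ the \emph{promise} of the profile. The quantity $W_\beta$ is what a schedule earns if it is worth $\beta/d$ after the first position of level $\beta$, and collects the prescribed loads up to that position.

\begin{theorem}\label{thm:profile}
Some profile has \ref{LP:P} feasible and promise $W\ge\OPT-5/d$. On a discounted instance, it can be chosen compact.
\end{theorem}

\begin{proof}
Take an optimal schedule, with item $i_k$ in position $k$. Its future values satisfy $R_1=\OPT$, so $\sum_k\iota_k=\OPT\le1$. Define
\[
b(k)=\min\{\lfloor dR_{k+1}\rfloor,\ d-1\}.
\]
This function is non-increasing, has $b(m)=0$, and satisfies $b(k)/d\le R_{k+1}\le(b(k)+1)/d$. The lower bound on $R_{k+1}$ gives
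\begin{equation}\label{eq:dominate}
h(i_k,k)\ge\iota_k .
\end{equation}
Mark the first position of each level, and every position with $\iota_k>\delta$. At most $d+d^5\le2d^5$ positions are marked. Let $t_j$ be the increment at the $j$th marked position, rounded down to $\Lambda$.

\emph{Compression.} On a discounted instance we perform the following step; otherwise we skip it. Consider a run of $L\ge1$ unmarked positions between two consecutive marked ones. Let $s$ be the largest integer with $(1+1/d)^s\le L$, and put $L'=\lceil(1+1/d)^s\rceil\in\Gamma$. Then $(1-1/d)L\le L'\le L$. Keep the $L'$ items of the run with the largest increments and discard the others. Over all runs, the discarded increments total at most $1/d$.

Now move the remaining items forward to close the holes. Each item keeps its level, its mark or lack of one, and the number $\iota$ that it had. The vacated positions at the end are unmarked and have level $0$. The multipliers are non-increasing, so no load decreases, and \eqref{eq:dominate} still holds for each remaining item. The new marked positions satisfy the compactness condition.

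\emph{Feasibility.} Let $T_b$ be the total increment of the remaining unmarked items of level $b$, rounded down to $\Lambda$. Then $\sum_bT_b\le1$. Let $y$ be the indicator vector of the remaining assignment. By \eqref{eq:dominate}, it uses only allowed pairs. An unmarked item has $\iota\le\delta$, and hence $\min\{h,\delta\}\ge\iota$. So $y$ satisfies the last constraints of \ref{LP:P} with $\ge$ in place of $=$. Scaling down the unmarked variables of each level gives equality.

\emph{Promise.} Fix a level $\beta$, and let $k$ be its first position in the original schedule. Then
\[
\OPT=R_{k+1}+\sum_{l\le k}\iota_l\le\frac{\beta+1}{d}+\sum_{l\le k}\iota_l .
\]
The positions $l\le k$ are exactly the first $j(\beta)$ marked positions and the unmarked positions of levels above $\beta$. In passing from their increments to the two sums in \eqref{eq:promise}, we lose at most
\begin{itemize}
\item $1/d$ by compression,
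\item $2d^5\cdot d^{-6}=2/d$ by rounding the thresholds, and
\item $d\cdot d^{-6}\le1/d$ by rounding the targets.
\end{itemize}
Thus $\OPT\le W_\beta+5/d$.
\end{proof}

\section{Rounding a Solution to \ref{LP:P}}\label{sec:round}

Fix any profile for which \ref{LP:P} is feasible. We show that its promise can almost be met.

\begin{theorem}\label{thm:round}
A schedule of value at least $W-3/d$ can be computed in time $\poly(N,d)$.
\end{theorem}

Call a matching of items to positions \emph{valid} if it uses only allowed pairs and covers every marked position. For a set $M$ of pairs, define $a(M)\in\mathbb{R}^d$ by
\[
a_b(M)=\sum_{(i,k)\in M:\ k\text{ unmarked},\ b(k)=b}\min\{h(i,k),\delta\}.
\]
Inequalities between vectors are coordinatewise.

\subsection{Step 1: Merging Matchings}

\begin{lemma}\label{lem:merge}
Let $M,M'$ be valid matchings, let $\theta\in[0,1]$, and put $\bar a=\theta a(M)+(1-\theta)a(M')$. In polynomial time we can find a valid matching $M''$ with
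\[
a(M'')\le\bar a\qquad\text{and}\qquad\|\bar a-a(M'')\|_1\le\frac{\|\bar a\|_1+2}{d^2}.
\]
\end{lemma}

\begin{proof}
The multigraph $M\cup M'$ consists of paths and cycles, where a common pair forms a cycle of length two. Number its unmarked positions consecutively, one component after another, in the order in which each component is traversed. Give each such position a weight equal to its contribution to $\|\bar a\|_1$. Each weight is at most $\delta$.

Some residue class modulo $d^2$ has total weight at most $\|\bar a\|_1/d^2$. Delete the positions of that class and their incident pairs, and call the remaining components \emph{pieces}. The unmarked positions of a piece form one run of consecutive numbers, or two runs if the piece comes from a cycle. Each piece therefore has at most $2d^2$ unmarked positions.

Let $M_C$ and $M'_C$ be the restrictions of $M$ and $M'$ to a piece $C$. No item and no marked position was deleted, so both $M_C$ and $M'_C$ cover every marked position of $C$. Consider the following system in variables $s_C\in[0,1]$:
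\[
\sum_C\bigl(s_C\,a(M_C)+(1-s_C)\,a(M'_C)\bigr)=\sum_C\bigl(\theta\,a(M_C)+(1-\theta)\,a(M'_C)\bigr).
\]
It is feasible and has $d$ equations, so a basic solution has at most $d$ fractional variables.

In piece $C$, take $M_C$ if $s_C=1$ and $M'_C$ if $s_C=0$. If $s_C$ is fractional, take only the pairs of $M_C$ at marked positions. The pieces are vertex-disjoint, so the union $M''$ is a valid matching. Its vector $a(M'')$ is obtained from $\bar a$ by removing the contributions of the deleted positions and of the fractional pieces. The latter total at most $d\cdot2d^2\delta=2/d^2$.
\end{proof}

\begin{lemma}\label{lem:integral}
In polynomial time we can find a valid matching $M$ with $a(M)\le T$ and $\|T-a(M)\|_1\le3/d$.
\end{lemma}

\begin{proof}
By integrality of the bipartite matching polytope, a solution $y$ to \ref{LP:P} is a convex combination of matchings on allowed pairs. Each of them covers every marked position, because $y$ has degree $1$ there. By Carath\'eodory's theorem in $\mathbb{R}^d$, at most $d+1$ of these matchings, suitably reweighted, have average vector $T$. Both decompositions can be computed in polynomial time.

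Repeatedly replace two matchings, of total weight $\omega$, by the output of Lemma~\ref{lem:merge}, giving it weight $\omega$. The average vector never increases in any coordinate, so $\omega\|\bar a\|_1\le\|T\|_1\le1$ at every step. Each step thus lowers the norm of the average by at most $\omega(\|\bar a\|_1+2)/d^2\le3/d^2$. There are at most $d$ steps.
\end{proof}

\subsection{Step 2: Schedule Reconstruction}

The following argument adapts the comparison of being ahead of or behind schedule from \cite{SS21,DGM26}.

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Take $M$ from Lemma~\ref{lem:integral}. Let $h_k$ be the load of the item matched to position $k$, with $h_k=0$ if there is none. If $h_k>0$, place that item in position $k$ with an action attaining the load, so that
\[
h_k=g_k-(1-c_k)\,b(k)/d .
\]
Leave all other positions blank. The future values \eqref{eq:future} of this schedule satisfy
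\begin{align}
R_k&\ge R_{k+1}+h_k &&\text{if } R_{k+1}<b(k)/d,\label{eq:behind}\\
R_k&\ge b(k)/d+h_k &&\text{if } R_{k+1}\ge b(k)/d.\label{eq:ahead}
\end{align}
Both are immediate when $h_k=0$. Otherwise, \eqref{eq:behind} follows from $R_k\ge R_{k+1}+g_k-(1-c_k)R_{k+1}$, and \eqref{eq:ahead} follows from $R_k\ge g_k+c_k\,b(k)/d$.

Let $k^*$ be the smallest position with $R_{k^*+1}\ge b(k^*)/d$. It exists because $b(m)=0$. Put $\beta=b(k^*)$. Applying \eqref{eq:ahead} at $k^*$ and \eqref{eq:behind} at all earlier positions gives
\[
R_1\ge\frac{\beta}{d}+\sum_{k\le k^*}h_k .
\]
The positions $k\le k^*$ include the first $j(\beta)$ marked positions and all unmarked positions of levels above $\beta$. Since $M$ is valid,
\[
R_1\ge\frac{\beta}{d}+\sum_{j\le j(\beta)}t_j+\sum_{b>\beta}a_b(M)\ge W_\beta-\frac3d\ge W-\frac3d .
\]
Blanking positions as described after \eqref{eq:future} yields a schedule of value $R_1$.
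\end{proof}

\section{Putting it all together: Proving Theorem~\ref{thm:main}}\label{sec:final}

Let $g_{\max}$ be the largest gain, which we may assume is positive. Then $g_{\max}\le\OPT\le m\,g_{\max}$. Hence, for some $j\in\{0,\dots,\lceil\log_2m\rceil\}$, dividing all gains by $2^jg_{\max}$ puts $\OPT$ in $(1/2,1]$.

Set $d=\lceil16/\eps\rceil$. For each $j$, the algorithm enumerates all profiles, or only the compact ones on a discounted instance. It rounds each feasible \ref{LP:P} and returns the best schedule found. For the correct $j$, Theorems~\ref{thm:profile} and~\ref{thm:round} give a value of at least
\[
\OPT-8/d\ge(1-16/d)\OPT\ge(1-\eps)\OPT .
\]

It remains to count profiles. Put $q=2d^5$. There are $2^{O(q\log d)}$ choices for $r$, the levels, the thresholds and the targets. In general there are at most $m^q$ choices for the marked positions, which proves the second part.

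For a compact profile, each distance between marked positions has at most
\[
|\Gamma\cap[0,m]|\le2+d\log_2m\le2d(1+\log_2m)
\]
possible values. The inequality $x^q\le q!\,e^x$, with $x=(1+\log_2m)\ln2$, gives $(1+\log_2m)^q\le2^{O(q\log q)}m$. There are therefore $2^{O(d^5\log d)}\,m$ compact profiles, which proves the first part. \qed

\section{Matching with Random Patience: Proving Theorem~\ref{thm:matching}}\label{sec:matching}

Let $G=(U,V,E)$ be a bipartite graph. An edge $e$ with both endpoints unmatched may be queried once, with some action $\alpha\in\A$. The query succeeds independently with probability $q_e(\alpha)$. In that case $e$ joins the matching and earns $r_e(\alpha)\ge0$.

Vertices of $U$ have unlimited patience. Each $v\in V$ leaves after $L_v$ failed queries, where the $L_v$ are independent of each other and of the query outcomes. The probabilities $\lambda_{v,k}=\Pr[L_v\ge k]$ are known, but a policy learns $L_v$ only when $v$ leaves. An offline policy may interleave its queries freely. An online policy knows the instance, but must finish with each $v\in V$ before the next one arrives.

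\subsection{The Configuration LP}

A \emph{list} for $v$ is a sequence $\sigma=((e_1,\alpha_1),(e_2,\alpha_2),\dots)$ of distinct edges at $v$, each with an action. If the list is queried in order, its $k$th entry is matched with probability
\[
p_\sigma(k)=\lambda_{v,k}\,q_{e_k}(\alpha_k)\prod_{j<k}\bigl(1-q_{e_j}(\alpha_j)\bigr).
\]
We will use the following fact twice:
\begin{equation}\label{eq:delete}
\text{deleting entries never lowers the matching probability of an entry that remains.}
\end{equation}
Indeed, that entry moves forward and has fewer predecessors.

The LP has a variable $z_v(\sigma)\ge0$ for each $v\in V$ and each list $\sigma$ for $v$. For $e=(u,v)$, let $x_e(\alpha)$ be the sum of $z_v(\sigma)p_\sigma(k)$ over all $\sigma$ and $k$ such that the $k$th entry of $\sigma$ is $(e,\alpha)$.
\begin{equation}\label{LP:C}\tag{LP-C}
\max\ \sum_{e,\alpha}r_e(\alpha)x_e(\alpha)\quad\text{s.t.}\quad
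\sum_{e\ni u,\ \alpha}x_e(\alpha)\le1\ \ \forall u\in U,\qquad
\sum_\sigma z_v(\sigma)\le1\ \ \forall v\in V.
\end{equation}
Let $\LP(G)$ be its optimal value.

\begin{lemma}[Proof in Appendix~\ref{app:relax}]\label{lem:relax}
$\OPT(G)\le\LP(G)$.
\end{lemma}

\begin{proposition}[Proof in Appendix~\ref{app:solve}]\label{prop:solve}
A solution to \ref{LP:C} of value at least $(1-\eps)^2\LP(G)$ can be computed in time $2^{O(\eps^{-5}\log(1/\eps))}\poly(N)$.
\end{proposition}

\subsection{Rounding a Solution to \ref{LP:C}}

Fix a solution, and put $w_u=\sum_{e\ni u,\,\alpha}r_e(\alpha)x_e(\alpha)$. Its value is $\sum_uw_u$. We use the prices of \cite{FGL15,EHKS18}.

\begin{itemize}
\item For a fixed order, $u$ has price $w_u/2$.
\item For a random order, realize the arrival times as independent uniform variables $Y_v\in[0,1]$. The price of $u$ at time $t$ is $(1-e^{t-1})w_u$.
\end{itemize}
When $v$ arrives, draw a list $\sigma$ with probability $z_v(\sigma)$, using the empty list with the remaining probability. Delete each entry whose endpoint in $U$ is matched, or whose reward is below the current price of that endpoint. Query the other entries in order.

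\begin{lemma}\label{lem:prices}
The expected reward is at least $\frac12\sum_uw_u$ for a fixed order, and at least $(1-1/e)\sum_uw_u$ for a random order.
\end{lemma}

\begin{proof}
Split the reward of each match into the price and the remainder, called the surplus. Suppose $v$ arrives when the free vertices of $U$ form the set $A$ and the prices are $\pi_u$. By \eqref{eq:delete}, its expected surplus is at least
\begin{equation}\label{eq:surplus}
\sum_{u\in A}\sum_\alpha x_{uv}(\alpha)\bigl(r_{uv}(\alpha)-\pi_u\bigr)^+ .
\end{equation}
Moreover, the constraint at $u$ gives
\begin{equation}\label{eq:sum}
\sum_{v,\alpha}x_{uv}(\alpha)\bigl(r_{uv}(\alpha)-\pi_u\bigr)^+\ge w_u-\pi_u .
\end{equation}

\emph{Fixed order.} Let $F_u$ be the probability that $u$ is never matched. Then $u$ is free at each arrival with probability at least $F_u$. By \eqref{eq:surplus} and \eqref{eq:sum}, the expected surplus is at least $\sum_uF_uw_u/2$. The expected total price is $\sum_u(1-F_u)w_u/2$. Adding the two gives the claim.

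\emph{Random order.} Let $F_u(t)$ be the probability that $u$ is free just before time $t$. We claim that conditioning on $Y_v=t$ cannot lower this probability. Fix all lists, outcomes, patience values and arrival times, and compare the runs with and without $v$. We show by induction that the free set with $v$ is contained in the free set without $v$.

The arrival of $v$ preserves this containment. Suppose another vertex is matched to $u$ in the run without $v$, and $u$ is free in both runs. In the run with $v$, its entry for $u$ is retained and comes no later, and all preceding entries fail. So it is matched to $u$ there too, which completes the induction. Given $Y_v=t$, the history before $t$ is that of the run without $v$. The claim follows.

By \eqref{eq:surplus} and \eqref{eq:sum}, the expected surplus is at least $\sum_uw_u\int_0^1e^{t-1}F_u(t)\,dt$. A match at time $s$ has price $w_u\int_s^1e^{t-1}dt$. The expected total price is therefore $\sum_uw_u\int_0^1e^{t-1}(1-F_u(t))\,dt$. The two add up to $(1-1/e)\sum_uw_u$.
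\end{proof}

Lemma~\ref{lem:relax}, Proposition~\ref{prop:solve} with $\eps/2$, and Lemma~\ref{lem:prices} prove both guarantees of Theorem~\ref{thm:matching}.

Tightness follows from the usual prophet inequality example. Let $U=\{u\}$. The first arrival has a sure edge of reward $1$. The second has an edge of reward $1/\xi$ and success probability $\xi$. Every online policy earns at most $1$, whereas querying the second edge first earns $2-\xi$. \qed

\section{Details of Reductions}

\paragraph{Sponsored search.}
In \cite{KM08}, ad $i$ has a value per click $v_i$, a click probability $q_i$ and a continuation probability $c_i$. Setting $g_i=v_iq_i$ gives a discounted instance with one action.

\paragraph{Product ranking and pricing.}
Suppose product $i$, offered at price $\alpha$, is bought with probability $q_i(\alpha)$ and then earns $r_i(\alpha)$. Set $g_i(\alpha)=r_i(\alpha)q_i(\alpha)$, $c_i(\alpha)=1-q_i(\alpha)$ and $\lambda_k=\Pr[\text{span}\ge k]$. With one price per product, this is the problem of \cite{CLY21,BGMS25}. If rejecting $i$ also makes the customer leave with probability $\theta_i$, multiply $c_i(\alpha)$ by $1-\theta_i$. Adaptivity does not help, since the process continues only after a rejection.

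\begin{thebibliography}{99}

\bibitem[AFMP08]{AFMP08} G. Aggarwal, J. Feldman, S. Muthukrishnan, and M. P\'al. Sponsored search auctions with Markovian users. WINE, 2008.

\bibitem[ASZ20]{ASZ20} S. Agrawal, J. Sethuraman, and X. Zhang. On optimal ordering in the optimal stopping problem. EC, 2020.

\bibitem[BGMS25]{BGMS25} B. Brubach, N. Grammel, W. Ma, and A. Srinivasan. Online matching frameworks under stochastic rewards, product ranking, and unknown patience. \emph{Operations Research} 73(2), 2025.

\bibitem[BM25]{BM25} A. Borodin and C. MacRury. Online bipartite matching in the probe-commit model. \emph{Mathematical Programming}, 2025.

\bibitem[CLY21]{CLY21} N. Chen, A. Li, and S. Yang. Revenue maximization and learning in products ranking. EC, 2021.

\bibitem[CVZ11]{CVZ11} C. Chekuri, J. Vondr\'ak, and R. Zenklusen. Multi-budgeted matchings and matroid intersection via dependent rounding. SODA, 2011.

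\bibitem[DGM26]{DGM26} M. Derakhshan, A. Ghasemi, and C. MacRury. Approximation algorithms for action-reward query-commit matching. arXiv:2603.13487, 2026.

\bibitem[EHKS18]{EHKS18} S. Ehsani, M. Hajiaghayi, T. Kesselheim, and S. Singla. Prophet secretary for combinatorial auctions and matroids. SODA, 2018.

\bibitem[FG17]{FG17} G. Farina and N. Gatti. Adopting the cascade model in ad auctions: efficiency bounds and truthful algorithmic mechanisms. \emph{JAIR} 59, 2017.

\bibitem[FGL15]{FGL15} M. Feldman, N. Gravin, and B. Lucier. Combinatorial auctions via posted prices. SODA, 2015.

\bibitem[FLX18]{FLX18} H. Fu, J. Li, and P. Xu. A PTAS for a class of stochastic dynamic programs. ICALP, 2018.

\bibitem[GJ79]{GJ79} M. Garey and D. Johnson. \emph{Computers and Intractability}. Freeman, 1979.

\bibitem[GRSZ14]{GRSZ14} F. Grandoni, R. Ravi, M. Singh, and R. Zenklusen. New approaches to multi-objective optimization. \emph{Mathematical Programming} 146, 2014.

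\bibitem[Jan03]{Jan03} K. Jansen. Approximate strong separation with application in fractional graph coloring and preemptive scheduling. \emph{Theoretical Computer Science} 302, 2003.

\bibitem[KM08]{KM08} D. Kempe and M. Mahdian. A cascade model for externalities in sponsored search. WINE, 2008.

\bibitem[NU26]{NU26} R. Niazadeh and R. Udwani. Modern primal-dual frameworks for prior-free online resource allocation. arXiv:2606.15501, 2026.

\bibitem[PGR19]{PGR19} M. Purohit, S. Gollapudi, and M. Raghavan. Hiring under uncertainty. ICML, 2019.

\bibitem[SS21]{SS21} D. Segev and S. Singla. Efficient approximation schemes for stochastic probing and prophet problems. EC, 2021.

\end{thebibliography}

\appendix

\section{Details of Section~\ref{sec:matching}}

\subsection{Proof of Lemma~\ref{lem:relax}}\label{app:relax}

Fix an optimal offline policy and a vertex $v\in V$. Condition on the coins of the policy, the other patience values, and the outcomes of all edges not at $v$. Let $\sigma$ be the list queried at $v$ in the run where $v$ never leaves and every query at $v$ fails. We end $\sigma$ early if this history becomes impossible.

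The list $\sigma$ is independent of $L_v$ and of the outcomes at $v$. The true run queries its $k$th entry exactly when $L_v\ge k$ and the earlier entries fail. Let $z_v$ be the distribution of $\sigma$. Then $x_e(\alpha)$ is the probability that $e$ is matched with action $\alpha$. Each $u\in U$ is matched at most once, so $z$ is feasible, and its value is $\OPT(G)$. \qed

\subsection{Proof of Proposition~\ref{prop:solve}}\label{app:solve}

We use approximate separation, as in \cite{Jan03,DGM26}. The dual of \ref{LP:C} minimizes $\sum_u\pi_u+\sum_v\mu_v$ over $\pi,\mu\ge0$, subject to
\begin{equation}\label{eq:dual}
\mu_v\ge\sum_kp_\sigma(k)\bigl(r_{e_k}(\alpha_k)-\pi_{u_k}\bigr)
\end{equation}
for every $v$ and every list $\sigma$ for $v$, where $e_k=(u_k,v)$.

Given $\pi$ and $v$, form a discounted instance whose items are the edges $e=(u,v)$, with
\[
g_e(\alpha)=q_e(\alpha)\bigl(r_e(\alpha)-\pi_u\bigr)^+,\qquad c_e(\alpha)=1-q_e(\alpha),\qquad\lambda_k=\lambda_{v,k}.
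\]
Its optimum is at least the largest right-hand side of \eqref{eq:dual}. Apply Theorem~\ref{thm:main}, and delete the blanks and the entries with $r_e(\alpha)\le\pi_u$. By \eqref{eq:delete}, the resulting list has right-hand side at least $1-\eps$ times the largest one. So we either find a violated constraint for some $v$, or certify that $(\pi,\mu/(1-\eps))$ is dual feasible.

Run the ellipsoid method with this oracle on the dual constraints together with $\sum_u\pi_u+\sum_v\mu_v\le Z$. If $Z<(1-\eps)\LP(G)$, weak duality rules out a certificate. The method then ends with polynomially many constraints \eqref{eq:dual} that already make the system infeasible. By duality, \ref{LP:C} restricted to the corresponding lists has value greater than $Z$.

Let $p^*$ be the best value of a list with one entry. Then $p^*\le\LP(G)\le|U||V|p^*$. Try all $Z=(1-\eps)^j|U||V|p^*$ with $Z\ge(1-\eps)^2p^*$, and keep the best restricted solution. One of these values lies in $[(1-\eps)^2\LP(G),\,(1-\eps)\LP(G))$. \qed

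\section{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

We are given positive integers $s_1,\dots,s_n$ with sum $BT$, and must decide whether they split into $B$ groups of sum $T$. This is NP-hard even when $T$ is polynomially bounded, since it contains 3-\textsc{Partition} \cite{GJ79}. In the spirit of the weak NP-hardness proof of \cite{ASZ20}, we make the best action change at prescribed future values.

\paragraph{The instance.}
Put $\gamma=1-1/(2B^2T)$ and $\kappa=-\ln\gamma$, so that $1/(2B^2T)\le\kappa<1$. Starting from $v_0=1$ and $x_0=0$, define for $b\in[B]$
\[
a_b=B+1-b,\quad v_b=\gamma^{a_bT}v_{b-1},\quad x_b=x_{b-1}+\frac{v_{b-1}-v_b}{a_b},\quad\rho_b=x_{b-1}+\frac{v_{b-1}}{a_b}.
\]
Then $v_B\ge\gamma^{B^2T}\ge1/2$, and so $x_B\le1/2$. There are $n$ items and $n$ positions, and all multipliers equal $1$. The actions are $b\in[B]$, with
\[
c_i(b)=\gamma^{a_bs_i},\qquad g_i(b)=(1-c_i(b))\rho_b .
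\]
All of these numbers are rational, with length polynomial in $B$ and $T$.

\paragraph{Schedules as trajectories.}
Let $\psi_b(x)=a_b(\rho_b-x)$ and $\phi=\max_b\psi_b$. We have $\psi_b(x_{b-1})=v_{b-1}$, $\psi_b(x_b)=v_b$, and $\psi_{b+1}(x)-\psi_b(x)=x-x_b$. Hence $\phi=\psi_b$ on $[x_{b-1},x_b]$. On $[0,x_B]$,
\begin{equation}\label{eq:phi}
\tfrac12\le\phi\le1,\qquad\phi(x)-\psi_b(x)\ge\dist(x,[x_{b-1},x_b]).
\end{equation}

The map $x\mapsto g_i(b)+c_i(b)x$ is the flow of $x'=\kappa\psi_b(x)$ for time $s_i$. Reading a schedule from its last position to its first thus gives a trajectory $x(s)\ge0$ with $x(0)=0$. It lasts at most $BT$, and its endpoint is the value of the schedule.

Define $\tau(x)=\int_0^x dr/(\kappa\phi(r))$. Then $\tau(x_b)=bT$, and $|x-x'|\ge\frac\kappa2|\tau(x)-\tau(x')|$ on $[0,x_B]$. By \eqref{eq:phi}, while action $b$ is in use,
\begin{equation}\label{eq:speed}
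\frac{d\tau}{ds}=\frac{\psi_b}{\phi}\le1-\frac\kappa2\,\dist\bigl(\tau,[(b-1)T,bT]\bigr).
\end{equation}
In particular, the trajectory stays in $[0,x_B]$, and the \emph{lag} $s-\tau(x(s))$ is non-decreasing.

\paragraph{The gap.}
If a split exists, traverse its groups in turn, using action $b$ on group $b$. This schedule has value $x_B$.

Now suppose no split exists, and that some schedule ends with $\tau>BT-\kappa/8$. It must use every item, and its lag stays below $\kappa/8<1/8$. Since there is no split, the time interval of some item contains a multiple of $T$ in its interior. This interval has integer endpoints. Whichever action $b$ the item uses, the interval therefore contains a unit interval on which the average distance from $s$ to $[(b-1)T,bT]$ is at least $1/2$. The average distance of $\tau$ is then at least $3/8$. By \eqref{eq:speed}, the lag grows by at least $3\kappa/16>\kappa/8$, a contradiction.

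So if no split exists, every schedule ends with $\tau\le BT-\kappa/8$, and
\[
\OPT\le x_B-\frac{\kappa^2}{16}\le\Bigl(1-\frac1{32B^4T^2}\Bigr)x_B .
\]
A fully polynomial scheme would distinguish the two cases in polynomial time. \qed

\end{document}
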